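# A short proof of the standard imset theorem for chain graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashimura and Takemura attached a standard imset to every chain graph. They proved that it is combinatorial, that it represents exactly the independence model of the graph, and that it is a complete invariant of Markov equivalence. We give a short, self-contained proof of all three statements, including their criterion with multiplier one. The proof uses no probability and no theory of equivalent chain graphs.

## 1. Previous work and what is new

Studený [St] proved the theorem below for acyclic directed graphs and chordal graphs; for the multiplier-one criterion in these cases, see [BHLS]. Chain graphs equivalent to an acyclic directed graph were treated in [SRS]. The general theorem is due to Kashimura and Takemura [KT]. I know of no other proof of it. Later work on imsets, such as [HE], concerns other classes of graphs and refers to [KT] for the undirected case.

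The proof in [KT] develops triangulations of chain graphs and relies on several substantial theorems. What is new here is a direct proof, for the same imset, that needs none of these.

| Step | Used in [KT] | Used here |
|---|---|---|
| Every separation is represented | Chain graph triangulations, the criterion of [AMP], and the acyclic directed case [St, BHLS, SRS] | One gluing inequality, applied three times (§3) |
| Nothing else is represented | Existence of faithful distributions [SB], and their representation by imsets [St] | One explicit rank function for each conditioning set (§4) |
| The model determines the imset | Frydenberg's equivalence and largest-graph theorems [F], and feasible merging [SRS] | A formula for the imset in terms of the model (§5) |

The only outside fact we use is the decomposition of a graph by clique separators. It is needed even to define the imset, and the appendix reproves it. The existence of a faithful discrete distribution, an input to [KT], becomes a corollary (§6).

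Several ideas are borrowed. Testing imsets against supermodular functions is Studený's method [St]. The set functions in Lemma 2(b) appear, up to complementation, in [MPSSW]. Matroid ranks serve as witnesses of dependence for acyclic directed graphs and a class of mixed graphs in [MUWY]. The transform $\hat u$ is essentially the characteristic imset of [HLS]. The test (10) is modelled on the description of parametrizing sets by Hu and Evans [HE]. Lemma 2 uses the usual junction tree.

## 2. Definitions and statement

### Imsets

Let $N$ be a finite nonempty set. We write $AB$ for $A\cup B$, and $a$ for $\{a\}$. An *imset* is a function $u:2^N\to\mathbb Z$. The imset $\delta_X$ is $1$ at $X$ and $0$ elsewhere. For disjoint $A,B,S$ put
$$u(A,B|S)=\delta_{ABS}+\delta_S-\delta_{AS}-\delta_{BS}.$$
The imsets $u(a,b|S)$ are *elementary*. Their nonnegative integer combinations form the set $\mathcal C$ of *combinatorial* imsets. The imsets that are nonnegative real combinations of them form the set $\mathcal S\supseteq\mathcal C$. The model $\mathcal M_u$ consists of the triples $(A,B|S)$ such that $ku-u(A,B|S)\in\mathcal S$ for some positive integer $k$.

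Write $u\preceq v$ if $v-u\in\mathcal C$. The identity $u(A,BB'|S)=u(A,B|S)+u(A,B'|BS)$, together with symmetry and induction, gives
$$0\preceq u(A',B'|S)\preceq u(A,B|S)\qquad(A'\subseteq A,\ B'\subseteq B).\tag{1}$$

The *overlaps* of a sequence of sets $U_1,\dots,U_m$ are the sets $R_j=U_j\cap(U_1\cup\dots\cup U_{j-1})$ for $j\ge2$. Put
$$D(U_1,\dots,U_m)=\delta_{U_1\cup\dots\cup U_m}-\sum_{j\ge1}\delta_{U_j}+\sum_{j\ge2}\delta_{R_j}.$$
Then $D(U,V)=u(U\setminus V,\,V\setminus U\mid U\cap V)$, and telescoping gives
$$D(U_1,\dots,U_m)=\sum_{j\ge2}D(U_1\cup\dots\cup U_{j-1},\,U_j)\succeq0.\tag{2}$$

### Undirected graphs

A *clique* is any complete set of vertices. The empty set counts as a clique and as connected. A graph is *prime* if it remains connected after the deletion of any clique. An *atom* of $G$ is a maximal set $V$ for which the induced graph $G[V]$ is prime. Every clique lies in an atom.

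**Fact** (Leimer [L]; the last sentence goes back to Dirac). *The atoms of a graph can be listed as $V_1,\dots,V_m$ so that each overlap $R_j$ is a clique contained in some $V_{j'}$ with $j'<j$. The atoms of a chordal graph are its maximal cliques.*

For such a list put $\Delta_G=D(V_1,\dots,V_m)$. This does not depend on the list; see Lemma 2(a). Let $\mathfrak T(G)$ be the set of *minimal triangulations* of $G$, that is, its inclusion-minimal chordal supergraphs on the same vertex set. Put
$$w_G=\Delta_G+\sum_{V\text{ atom of }G}\ \sum_{T\in\mathfrak T(G[V])}\Delta_T .$$
This is [KT, Definition 3.7].

### Chain graphs

A *chain graph* $H$ on $N$ is a simple graph whose edges are lines or arrows, with the following property. The connected components $C_1,\dots,C_n$ formed by the lines can be numbered so that every arrow goes from an earlier component to a later one.

Let $P_i$ be the set of vertices sending an arrow into $C_i$, and let $F_i=C_i\cup P_i$. The *closure graph* $G_i$ is obtained from $H[F_i]$ by forgetting directions and making $P_i$ a clique.

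Let $\operatorname{an}(X)\supseteq X$ be the set of vertices from which $X$ can be reached along lines and forward arrows. The moral graph of $H[\operatorname{an}(X)]$ is
$$\operatorname{Mor}(X)=\bigcup_{C_i\subseteq\operatorname{an}(X)}G_i,\qquad\text{so that}\qquad \operatorname{Mor}(XY)=\operatorname{Mor}(X)\cup\operatorname{Mor}(Y).\tag{3}$$
The model $\mathcal M_H$ consists of the triples $(A,B|S)$ such that $\operatorname{Mor}(ABS)-S$ has no path from $A$ to $B$.

The *standard imset* [KT, Definition 4.12] is
$$u_H=\delta_N-\delta_\varnothing+\sum_i\bigl(\delta_{P_i}-\delta_{F_i}+w_{G_i}\bigr)=D(F_1,\dots,F_n)+\sum_i w_{G_i}.\tag{4}$$
The two expressions agree because $P_1=\varnothing$ and the overlaps of $F_1,\dots,F_n$ are $P_2,\dots,P_n$.

**Theorem** ([KT, Theorems 4.13 and 4.18, Corollary 4.14]). *For every chain graph $H$, the imset $u_H$ is combinatorial, and the following are equivalent:*

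1. $(A,B|S)\in\mathcal M_H$;
2. $u_H-u(A,B|S)\in\mathcal C$;
3. $u_H-u(A,B|S)\in\mathcal S$;
4. $(A,B|S)\in\mathcal M_{u_H}$.

*Moreover, two chain graphs $H,H'$ on $N$ satisfy $\mathcal M_H=\mathcal M_{H'}$ if and only if $u_H=u_{H'}$.*

By (2) and (4), $u_H$ is combinatorial. The implications $2\Rightarrow3\Rightarrow4$ are immediate. We prove $1\Rightarrow2$ in §3, $4\Rightarrow1$ in §4, and the last assertion in §5.

## 3. Every separation is represented

Fix disjoint $A,B,S$. For $U\subseteq ABS$ put
$$d(U)=u(A\cap U,\,B\cap U\mid S\cap U)=\delta_U+\delta_{U\cap S}-\delta_{U\cap (AS)}-\delta_{U\cap (BS)}.$$
Call $U$ *one-sided* if it misses $A$ or misses $B$. In that case $d(U)=0$.

**Lemma 1 (gluing).** *If $U_1,\dots,U_m\subseteq ABS$ have one-sided overlaps, then*
$$d(U_1\cup\dots\cup U_m)\preceq D(U_1,\dots,U_m)+\sum_j d(U_j).$$

*Proof.* By (2) and induction it suffices to treat two sets $U,V$. By symmetry, assume that $U\cap V$ misses $A$. Put $E(Z)=D(U\cap Z,V\cap Z)$. Expanding both sides shows that
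$$D(U,V)+d(U)+d(V)-d(U\cup V)-d(U\cap V)=E(AS)-E(S)+E(BS).$$
Here $d(U\cap V)=0$ and $E(BS)\succeq0$. The imsets $E(AS)$ and $E(S)$ have the same conditioning set $U\cap V\cap S$, so $E(AS)\succeq E(S)$ by (1). ∎

**Proof of $1\Rightarrow2$.** Let $(A,B|S)\in\mathcal M_H$ and $W=\operatorname{an}(ABS)$. No arrow enters $W$ from outside, so we may number the components so that $W=C_1\cup\dots\cup C_k=F_1\cup\dots\cup F_k$. (If $W$ is empty, there is nothing to prove.)

Enlarge $A$ to the union of the components of $\operatorname{Mor}(W)-S$ that meet it. Then enlarge $B$ to the rest of $W\setminus S$. By (1) it suffices to treat this new triple. Now $ABS=W$, and for $i\le k$ no edge of $G_i$ joins $A$ to $B$. So all cliques of these $G_i$ are one-sided.

*Step 1.* Let $V$ be an atom of $G_i$, where $i\le k$. Consider the graph on $V$ having all edges except those between $A$ and $B$. It is chordal, being the union of two complete graphs, and it contains $G_i[V]$. Hence it contains some $T_V\in\mathfrak T(G_i[V])$. The atoms of $T_V$ and their overlaps are cliques of $T_V$, so they are one-sided. Lemma 1 gives
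$$d(V)\preceq\Delta_{T_V}.$$

*Step 2.* The overlaps of the atoms of $G_i$ are cliques. Lemma 1 gives
$$d(F_i)\preceq\Delta_{G_i}+\sum_V d(V)\preceq \Delta_{G_i}+\sum_V\Delta_{T_V}\preceq w_{G_i}.$$

*Step 3.* The overlaps of $F_1,\dots,F_k$ are the cliques $P_i$. Lemma 1 and (2) give
$$u(A,B|S)=d(W)\preceq D(F_1,\dots,F_k)+\sum_{i\le k}w_{G_i}\preceq u_H.\qquad∎$$

## 4. Nothing else is represented

### Two preliminaries

For a set function $f$ and an imset $u$, write
$$\langle f,u\rangle=\sum_X f(X)u(X),\qquad \hat u(X)=\sum_{Y\supseteq X}u(Y).$$
The function $\hat u$ determines $u$, by downward induction on $X$. Also put $p_Q(X)=\mathbf 1[X\cap Q=\varnothing]$. Constant functions pair to zero with all imsets in $\mathcal S$.

**Lemma 2 (counting).** *Let $G$ be an undirected graph on a nonempty set $U\subseteq N$.*

(a) $\hat\Delta_G(X)=\mathbf 1[X\subseteq U]-\mathbf 1[X\text{ lies in an atom of }G]$.

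(b) *If $Q\cap U$ is connected in $G$, then $\langle p_Q,\Delta_G\rangle=\langle p_Q,w_G\rangle=0$.*

*Proof.* List the atoms as in the Fact, and form a tree by joining each $j\ge2$ to $j'$. Label node $j$ by $V_j$ and edge $jj'$ by $R_j=V_j\cap V_{j'}$. For $v\in U$, the nodes and edges whose labels contain $v$ form a subtree $\tau_v$. Indeed, if $v\in V_j$ and $j$ is not the first such index, then $v\in R_j$.

(a) The nodes and edges whose labels contain $X$ form the subtree $\bigcap_{v\in X}\tau_v$ if $X$ lies in an atom. Otherwise there are none. A tree has one more node than it has edges, which gives (a).

(b) We may assume $\varnothing\ne Q\subseteq U$. Adjacent vertices lie in a common atom, so $\bigcup_{v\in Q}\tau_v$ is a tree. Counting its nodes and edges gives
$$\langle1-p_Q,\Delta_G\rangle=1-\#\text{nodes}+\#\text{edges}=0.$$

To apply this also to each term $\Delta_T$ of $w_G$, it suffices to show that $Q\cap V$ is connected in $G$ for every atom $V$. Suppose not, and take a shortest path $\pi$ in $G[Q]$ joining two components of $G[Q\cap V]$. It is chordless, and its interior is nonempty and outside $V$. A clique $K$ meets $\pi$ in at most one vertex or in two consecutive ones. So every vertex of $\pi-K$ is joined along $\pi-K$ to the connected set $V\setminus K$. Thus $G[V\cup\pi]$ is prime, contradicting the maximality of $V$. ∎

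Next, suppose that $C_i$ is the last component meeting a set $X$. By (3), $\operatorname{Mor}(X)$ is the union of $G_i$ and some graphs with no vertex in $C_i$. Since $P_i$ is a clique of $G_i$,
$$\operatorname{Mor}(X)[F_i]=G_i,\quad\text{and no edge of }\operatorname{Mor}(X)\text{ joins }C_i\text{ to }N\setminus F_i.\tag{5}$$
Say that $X$ *belongs to $i$* if $X\subseteq F_i$ and $X\not\subseteq P_i$. Then $C_i$ is the last component meeting $X$, so $i$ is unique. Moreover $\operatorname{an}(X)=\operatorname{an}(C_i)$.

### The rank function

Fix $S\subseteq N$, and let $(e_x)_{x\in N}$ be the standard basis of $\mathbb F_2^N$. Define
$$L(X)=\operatorname{span}\Bigl(\{e_x:x\in X\setminus S\}\ \cup\ \{e_x-e_y: xy\text{ is an edge of }\operatorname{Mor}(X)-S\}\Bigr)$$
and $r(X)=\dim L(X)$. By (3), $L(XY)=L(X)+L(Y)$. Hence for every triple $(A,B|Z)$,
$$-\langle r,u(A,B|Z)\rangle=\dim\bigl(L(AZ)\cap L(BZ)\bigr)-\dim L(Z)\ge0.\tag{6}$$
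In particular $\langle r,u\rangle\le0$ for all $u\in\mathcal S$.

The edge vectors of a connected graph on $Q$ span the vectors supported on $Q$ with coordinate sum zero. Adding any $e_x$ with $x\in Q$ gives all vectors supported on $Q$. Therefore
$$r(X)=|\operatorname{an}(X)\setminus S|-\sum_Q p_Q(X),\tag{7}$$
where $Q$ runs over the components of $\operatorname{Mor}(X)-S$.

**Lemma 3.** $\langle r,u_H\rangle=0$.

*Proof.* We have $\operatorname{Mor}(F_i)=\operatorname{Mor}(P_i)\cup G_i$, and $\operatorname{an}(P_i)$ misses $C_i$. It follows that
$$L(F_i)=L(P_i)\oplus\operatorname{span}\{e_x:x\in C_i\setminus S\}.$$
So $\sum_i\bigl(r(F_i)-r(P_i)\bigr)=|N\setminus S|=r(N)-r(\varnothing)$. By (4), it remains to prove $\langle r,w\rangle=0$ for each $w=w_{G_i}$.

The imset $w$ is supported on subsets of $F_i$. For $Z\subseteq P_i$, the set $F_i\setminus Z$ is connected in $G_i$, because $C_i$ is connected and every vertex of $P_i$ has a neighbour in it. Lemma 2(b) gives
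$$\sum_{X\subseteq Z}w(X)=\langle p_{F_i\setminus Z},w\rangle=0.$$
By induction on $|Z|$, $w(Z)=0$ for all $Z\subseteq P_i$. Thus every set in the support of $w$ belongs to $i$.

On that support, (7) says that $r$ equals a constant minus $\sum_Qp_Q$, with $Q$ running over the components of the fixed graph $\operatorname{Mor}(C_i)-S$. Each $Q\cap F_i$ is connected in $G_i$. Indeed, by (5) a path can leave and re-enter $F_i$ only through the clique $P_i$, so each excursion can be replaced by an edge. Lemma 2(b) now gives $\langle r,w\rangle=0$. ∎

**Proof of $4\Rightarrow1$.** Suppose $ku_H-u(A,B|S)\in\mathcal S$, and take $L$ and $r$ for this $S$. Pairing with $r$ and using Lemma 3 and (6), we obtain
$$L(AS)\cap L(BS)=L(S).\tag{8}$$
Suppose that $v_0,\dots,v_\ell$ is a path from $A$ to $B$ in $\operatorname{Mor}(ABS)-S$. Let $J$ be the set of $j\in\{1,\dots,\ell\}$ for which $v_{j-1}v_j$ is an edge of $\operatorname{Mor}(AS)$. By (3), the other edges of the path lie in $\operatorname{Mor}(BS)$. Hence the vector
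$$e_{v_0}+\sum_{j\in J}(e_{v_j}-e_{v_{j-1}})\;=\;e_{v_\ell}-\sum_{j\notin J}(e_{v_j}-e_{v_{j-1}})\tag{9}$$
lies in $L(AS)\cap L(BS)$. Its coordinate sum is $1$, whereas every generator of $L(S)$ has coordinate sum $0$. This contradicts (8), so $(A,B|S)\in\mathcal M_H$. ∎

## 5. The model determines the imset

We have proved $\mathcal M_H=\mathcal M_{u_H}$, so $u_H$ determines $\mathcal M_H$. For the converse we compute $\hat u_H$ from $\mathcal M_H$.

For nonempty $X$, let $\Gamma_X=\operatorname{Mor}(X)[X]$. These graphs depend only on $\mathcal M_H$, because for distinct $a,b\in X$,
$$a,b\text{ are nonadjacent in }\Gamma_X\iff (a,b|S)\in\mathcal M_H\text{ for some }S\supseteq X\setminus\{a,b\}.\tag{10}$$
For "$\Rightarrow$", take $S=\operatorname{an}(X)\setminus\{a,b\}$. For "$\Leftarrow$", use $\operatorname{Mor}(X)\subseteq\operatorname{Mor}(abS)$.

Let $\mathcal A(X)$ be the family of maximal members of
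$$\{Y\supseteq X:\ \Gamma_Y\text{ is prime and }X\text{ is not a clique of }\Gamma_Y\}.$$
Let $t(G,X)$ be the number of minimal triangulations of $G$ in which $X$ is not a clique.

**Proposition 4.** *Let $X\ne\varnothing$. If $\Gamma_X$ is complete, then $\hat u_H(X)=0$. Otherwise*
$$\hat u_H(X)=\mathbf 1[\mathcal A(X)=\varnothing]+\sum_{V\in\mathcal A(X)}t(\Gamma_V,X).\tag{11}$$

*Proof.* We first record two consequences of (5) for a nonempty set $Y$.

- If $Y$ belongs to $i$, then $\Gamma_Y=G_i[Y]$.
- If $\Gamma_Y$ is prime, then $Y$ belongs to some $i$. Indeed, let $C_i$ be the last component meeting $Y$. The clique $Y\cap P_i$ separates $Y\cap C_i$ from $Y\setminus F_i$ in $\Gamma_Y$, so $Y\setminus F_i$ is empty.

By (4),
$$\hat u_H(X)=\mathbf 1[X\text{ belongs to no }i]+\sum_i\hat w_{G_i}(X).$$
The $i$th summand is zero if $X\not\subseteq F_i$. If $X\subseteq F_i$, Lemma 2(a) gives
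$$\hat w_{G_i}(X)=\mathbf 1[X\text{ lies in no atom of }G_i]+\sum_{\substack{V\text{ atom of }G_i\\ V\supseteq X}}t(G_i[V],X).\tag{12}$$
This is zero when $X$ is a clique of $G_i$, and in particular when $X\subseteq P_i$. So the $i$th summand can be nonzero only if $X$ belongs to $i$.

If $\Gamma_X$ is complete, it is prime. Then $X$ belongs to some $i$ and is a clique of $G_i$, so $\hat u_H(X)=0$.

Now suppose that $\Gamma_X$ is not complete. Consider any $Y\supseteq X$ such that $\Gamma_Y$ is prime and $X$ is not a clique of it. Then $Y$ belongs to some $i$. Since $P_i$ is a clique, $X\not\subseteq P_i$, so $X$ belongs to the same $i$. There are two cases.

- If $X$ belongs to no $i$, there is no such $Y$, and both sides of (11) equal $1$.
- If $X$ belongs to $i$, these $Y$ are exactly the sets with $X\subseteq Y\subseteq F_i$ and $G_i[Y]$ prime. So $\mathcal A(X)$ consists of the atoms of $G_i$ containing $X$, and (11) is (12). ∎

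Since also $\hat u_H(\varnothing)=0$, the model $\mathcal M_H$ determines $\hat u_H$, and hence $u_H$. **This completes the proof of the Theorem.**

## 6. Two consequences

First we recover the undirected results of [KT].

**Corollary 5** ([KT, Theorems 3.2 and 3.8, Corollary 3.10]). *Let $H$ be undirected. Then $u_H=w_H$, so the Theorem applies to $w_H$. The combinatorial imset $v_H=\sum_{T\in\mathfrak T(H)}\Delta_T$ also has model $\mathcal M_H$.*

*Proof.* The $G_i$ are the connected components of $H$. Concatenating their lists of atoms gives $\Delta_H=D(C_1,\dots,C_n)+\sum_i\Delta_{G_i}$, and hence $u_H=w_H$.

If $S$ separates $A$ from $B$, enlarge $A$ and $B$ to a partition of $N\setminus S$ with no edge between the parts. Step 1 of §3 does not use primeness. Applied with $V=N$, it gives $u(A,B|S)\preceq v_H$.

Otherwise, let $Q$ be the vertex set of a path from $A$ to $B$ avoiding $S$. For every triple,
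$$\langle p_Q,u(A',B'|S')\rangle=p_Q(S')\,(1-p_Q(A'))\,(1-p_Q(B'))\ge0,$$
and the value at $(A,B|S)$ is $1$. By Lemma 2(b), $\langle p_Q,v_H\rangle=0$. So $kv_H-u(A,B|S)\notin\mathcal S$ for every $k$. ∎

Second, we obtain the faithfulness theorem on which [KT] relies. Studený and Bouckaert [SB] also obtain strict positivity of the distribution, which we do not claim.

**Corollary 6.** *For every chain graph $H$ there are finitely valued random variables $(Y_v)_{v\in N}$ whose conditional independences are exactly $\mathcal M_H$.*

*Proof.* Write $L_S$ and $r_S$ for the objects of §4. Choose independent, uniformly random linear functionals $\xi_S$ on $\mathbb F_2^N$, one for each $S\subseteq N$. Let $Y_v$ be the list of restrictions $\xi_S|_{L_S(v)}$.

Since $L_S(X)=\sum_{v\in X}L_S(v)$, the entropy of $Y_X$ is $\sum_Sr_S(X)$ bits. The conditional mutual information of $Y_A$ and $Y_B$ given $Y_Z$ is therefore
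$$\sum_S-\langle r_S,u(A,B|Z)\rangle,$$
and each term is nonnegative by (6). If $(A,B|Z)\in\mathcal M_H$, then $u(A,B|Z)\preceq u_H$, so every term vanishes by Lemma 3. Otherwise the vector (9) shows that the term $S=Z$ is positive. ∎

## Appendix. Proof of the Fact

We use induction on the number of vertices. The case of a prime graph is trivial. Otherwise there is a nonempty connected set $Q$ whose set $K$ of outside neighbours is a clique, with $Q\cup K$ not the whole vertex set. Choose $Q$ minimal with these properties.

Then $G[Q\cup K]$ is prime. For if deleting a clique $K'$ disconnected it, some resulting component $Q'$ would miss the clique $K$. Then $Q'\subseteq Q$, and the outside neighbours of $Q'$ lie in $K'$. Minimality gives $Q'=Q$, so $K\subseteq K'$ and $Q'$ is the only component, a contradiction.

Every set that meets $Q$ and induces a prime graph lies in $Q\cup K$. So the atoms of $G$ are $Q\cup K$ and the atoms of $G-Q$ other than $K$. Take a list for $G-Q$ as in the Fact. If $K$ occurs in it, replace $K$ by $Q\cup K$, which changes no overlap. Otherwise append $Q\cup K$. Its overlap is the clique $K$, which lies in an earlier atom.

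Finally, let $a,b$ be nonadjacent vertices of a chordal graph, and let $K$ be a minimal set separating them. Every vertex of $K$ has neighbours in the components of both $a$ and $b$ in the graph with $K$ deleted. If two vertices of $K$ were nonadjacent, shortest paths joining them through these two components would form a chordless cycle of length at least four. So $K$ is a clique. Hence a prime chordal graph is complete, and the atoms of a chordal graph are its maximal cliques. ∎
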